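# Steady-state Simulation of High-dimensional Queueing Networks at a Cost Independent of the Load

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give an algorithm that samples the stationary distribution of a generalized Jackson network with $d$ stations to within total variation distance $\varepsilon$. Under regularity conditions on the routing and the service laws, its number of operations is polynomial in $d$ and $1/\varepsilon$ and does not depend on the traffic intensities. The network itself may take arbitrarily long to reach equilibrium. We also estimate mean queue lengths to relative accuracy in polynomial time, sample the state at time $t$ at a cost polylogarithmic in $t$, and treat reflected Brownian motion with an arbitrary stable drift. The main tool is a total variation gradient estimate for queueing networks that holds at every load.

## 1. Introduction

Two features make the steady state of a queueing network hard to compute. The first is size: without a product form, numerical methods must work in a state space whose dimension grows with the number of stations $d$. The second is load. A single station with traffic intensity $\rho$ needs time of order $(1-\rho)^{-2}$ to reach equilibrium, and a direct simulation must run at least that long [2, 22]. Large congested networks have both features.

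We study generalized Jackson networks, which have renewal arrivals, general service times and Markovian routing. We show that their stationary distribution can be sampled at a cost that is polynomial in the size and free of the load.

Our starting point is the work of Blanchet, Chen, Glynn and Si [8] on reflected Brownian motion (RBM), the heavy traffic limit of these networks [21]. Building on the convergence rates in [4, 7], they estimate steady-state expectations of Lipschitz functions with $\widetilde O(d\varepsilon^{-2})$ Gaussian variables. They assume that every station has spare capacity bounded away from zero. Their paths are longer than the relaxation time, so the hidden constant diverges as that spare capacity vanishes. They also propose the derivative with respect to the initial condition as a route to other networks.

For the queueing network itself, Blanchet and Chen [6] gave a perfect sampler with finite expected cost. It waits for a dominating network to empty completely, and even in the product-form case the empty state has probability $\prod_i(1-\rho_i)$. Limit theorems describe the stationary law of a fixed network when the loads tend to one at a common rate [15] or at separated rates [12]. They do not give a prescribed accuracy for a given network. We know of no published algorithm that is polynomial in both $d$ and $\log(1/(1-\max_i\rho_i))$.

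Our contributions are as follows.

I) We sample the full stationary state, in total variation, with a number of operations polynomial in $d$ and $1/\varepsilon$, uniformly over all stable loads (Theorem 1). This gives a polynomial approximation scheme for the mean queue lengths (Corollary 1). The sampler extends to nondegenerate RBM, with neither uniform stability nor Lipschitz test functions (Theorem 3).

II) We prove that two copies of a network started $r$ jobs apart have laws within $\mathrm{poly}(d)\,r/\sqrt t$ at time $t$, whether or not the network is stable (Proposition 1). Consequently the state at time $t$ can be sampled at a cost polylogarithmic in $t$ (Theorem 2).

By II), an error much smaller than $\sqrt s$, made $s$ time units before the end of a run, cannot be seen in the output. The remote past can therefore be simulated with very long steps, and only a short final stretch needs individual events. This gives a cost logarithmic in the relaxation time. To remove the logarithm, we show that station $i$ matters only in a window of time scales around $(1-\rho_i)^{-2}$, and that the algorithm can jump from one window to the next.

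The proof of II) adapts the integration by parts of Bismut [5] to discrete events. It joins perturbation analysis [16] to the likelihood ratio method [17], using the pathwise description of the network in [3]. Decreasing step sizes combined with smoothing estimates have been used for diffusions, for example in [20]. The distinction between fast stations, which are negligible, and slow stations, which act as sources, goes back to [10].

Section 2 gives the model and the assumptions. Section 3 gives the algorithm and the main results. Section 4 contains the proofs for queueing networks, and Section 5 the proof for RBM.

## 2. Model and Assumptions

### 2.1. The network and the Skorokhod problem

The network has single-server, first-come-first-served stations $1,\dots,d$ and some sources. A source is a server that never runs out of work, so its completions form a renewal arrival stream. Stations and sources are both called *nodes*.

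Node $a$ has i.i.d. service times $S_{a,1},S_{a,2},\dots$ with density $f_a$, mean $1/\mu_a$ and coefficient of variation $\sigma_a$. A job completed at $a$ joins station $j$ with probability $p_{aj}$ and leaves with the remaining probability $p_{a0}$. All service times and routing decisions are independent. The matrix $P=(p_{ij})_{1\le i,j\le d}$ has spectral radius less than one. With $\mu=(\mu_1,\dots,\mu_d)^T$, put
$$R=I-P^T,\qquad \alpha_j=\sum_{a\text{ source}}\mu_ap_{aj},\qquad \theta=\alpha-R\mu,\qquad \gamma=-R^{-1}\theta .$$
Then $\gamma_i=\mu_i(1-\rho_i)$, where $\rho_i=(R^{-1}\alpha)_i/\mu_i$ is the traffic intensity. The network is *stable* if $\gamma>0$, and we then write $m_i=1/\gamma_i$.

The state is $X(t)=(Q(t),U(t))$. Here $Q_i$ counts the jobs at station $i$, and the *clock* $U_a$ is the residual service time at node $a$, set to zero if $a$ is idle. This is a right-continuous Markov process, with kernel $\mathcal P_t$. We write $\nu_q$ for the law of the state with queue vector $q$ and a fresh service time at every busy node.

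Let $\zeta_{a,k}\in\mathbb Z^d$ be the change in $Q$ caused by the $k$-th completion at $a$, and let $\bar\zeta_a$ be its mean. The sequence $(S_{a,k},\zeta_{a,k})_{k\ge1}$ is the *stack* of node $a$. For a given initial state $(q,u)$, we replace $S_{a,1}$ by $u_a$ at each busy node. Let $B_a(t)$ be the busy time of $a$ up to time $t$, and define
$$T_{a,k}=\sum_{l\le k}S_{a,l},\qquad V_a(b)=\sum_{k:\,T_{a,k}\le b}\zeta_{a,k}-\mu_ab\,\bar\zeta_a,\qquad M(t)=\sum_aV_a(B_a(t)).$$
With $L_i(t)=\mu_i(t-B_i(t))$ we have
$$Q(t)=Q(0)+\theta t+M(t)+RL(t).\tag{1}$$

**Skorokhod problem** ([19]; [23, §14.2]). *Let $z$ be a càdlàg path with $z(0)\ge0$. Call a nonnegative nondecreasing path $l$ feasible if $z+Rl\ge0$. There is a pointwise least feasible path, the regulator. It is the only feasible $l$ with $l(0)=0$ such that each $l_i$ increases only when the $i$-th coordinate of the reflected path $y=z+Rl$ is zero.*

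Thus $L$ is the regulator in (1), and the problem can be restarted at any time. If $l,l'$ are the regulators of $z,z'$, minimality gives
$$l'(t)\le l(t)+R^{-1}\sup_{r\le t}\,(z(r)-z'(r))^+ ,\tag{2}$$
because the right side is feasible for $z'$. Suprema and inequalities of vectors are coordinatewise.

For $z\in\mathbb R^d$, let $\Lambda(z)$ be the least $l\ge0$ with $z+Rl\ge0$, and put $\Pi(z)=z+R\Lambda(z)$. Appendix A computes $\Lambda$ with at most $d$ linear solves. For $y\ge0$,
$$\text{the regulator of } r\mapsto y+rv \text{ is } r\mapsto\Lambda(y+rv).\tag{3}$$
Indeed, convexity gives $\Lambda(y+r'v)\le(r'/r)\Lambda(y+rv)$ for $r'\le r$. So this path is nondecreasing, and it lies below every feasible path.

### 2.2. Assumptions

Fix a number $\kappa\ge2$ that is at least the number of nodes and satisfies the following.

**A1) Bounded number of visits.** Every row sum of $(I-P)^{-1}$ is at most $\kappa$.

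**A2) Comparable rates.** In a suitable time unit, $1/\kappa\le\mu_a\le1$ for every node.

**A3) Regular service laws.** Each $f_a$ is locally absolutely continuous on $(0,\infty)$, and
$$\int(\mu_ax)^4f_a(x)\,dx\le\kappa,\qquad \int\Big(\frac{xf_a'(x)}{f_a(x)}\Big)^2f_a(x)\,dx\le\kappa .$$

**Remark 1.** All our bounds are polynomial in $\kappa$, so these quantities may grow polynomially with $d$. Nothing is assumed about how close the loads are to one. Both integrals in A3) are finite for gamma, Weibull and lognormal laws and their finite mixtures. Deterministic and uniform laws are excluded.

Throughout, $c$ denotes absolute constants. We write $A\lesssim B$ for $A\le\kappa^cB$, and $O_\kappa(B)$ for a quantity whose absolute value is $\lesssim B$. The norm $\|\cdot\|$ is the $\ell_1$ norm, and $\|z\|_t=\sup_{r\le t}\|z(r)\|$. By (2) and A1),
$$\|l-l'\|_t+\|y-y'\|_t\lesssim\|z-z'\|_t .\tag{4}$$

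An *operation* is an arithmetic operation on real numbers (including comparison, square root and integer part), a draw from some $f_a$, or a draw of a uniform, Gaussian or binomial variable. Binomial variables can be generated in expected time bounded uniformly in their parameters [13, §X.4]. We do not count word length. It must grow like $\log\max_im_i$, since the output has that many digits.

## 3. The Multi-scale Algorithm

The basic routine advances the network by a time $s$ in $N$ steps, however large $s$ is. It uses the fluid busy times from $q$, namely
$$\bar B_i(r)=r-\Lambda_i(q+r\theta)/\mu_i$$
for stations and $\bar B_a(r)=r$ for sources. Since $\theta+R\mu=\alpha\ge0$, the path $r\mapsto\mu r$ is feasible for the fluid input from any state. Hence each $\bar B_a$ is nondecreasing and 1-Lipschitz.

> **Routine** $\mathrm{Coarse}(q,s,N)$. Put $h=s/N$, $k_{a,j}=\lfloor\mu_a\bar B_a(jh)\rfloor$ and $y_0=q$. For $j=1,\dots,N$:
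>
> 1. For each node $a$, let $K=k_{a,j}-k_{a,j-1}$. Draw $W_{a,j}$, a sum of $K$ independent copies of $\zeta_{a,1}$; this is one multinomial draw. Draw an independent Gaussian $Z_{a,j}$ with mean $K$ and variance $\sigma_a^2K$.
> 2. Put $\xi_j=\sum_a(W_{a,j}-Z_{a,j}\bar\zeta_a)$ and $y_j=\Pi(y_{j-1}+h\theta+\xi_j)$.
>
> Return $\lfloor y_N\rfloor$.

The routine takes $O_\kappa(N)$ operations. The main algorithm maintains a vector $q$ that approximates a stationary queue vector to a precision much finer than $\sqrt s$, and it gradually reduces $s$.

> **Algorithm 1.** The input is a stable network and an integer $n\ge2$.
>
> 1. Put $q=0$ and $s=\max\{n^8,(n\max_im_i)^2\}$.
> 2. While $s>n^8$, define
> $$\mathcal S=\{i:m_i\ge n^5\sqrt s\},\qquad s'=\max\Big\{n^8,\big(n\max_{i\notin\mathcal S}m_i\big)^2\Big\},$$
> where an empty maximum is zero, and do one of the following.
>    - *Skip*, if $s\ge n^{10}$ and $s'<s/2$. Set $q_i=0$ for $i\notin\mathcal S$. Add to each $q_i$ with $i\in\mathcal S$ an independent uniform variable on $\{0,\dots,\lfloor\sqrt s\rfloor\}$. Replace $s$ by $s'$.
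>    - *Refine*, otherwise. Replace $q$ by $\mathrm{Coarse}(q,s,n^4)$, and then $s$ by $s/2$.
> 3. Starting from $\nu_q$, simulate the network event by event for time $s$. Return its state.

**Theorem 1.** *A stable network satisfying A1)–A3) has a unique stationary distribution $\pi$. The output of Algorithm 1 is within total variation distance $\kappa^c(\log n)/n$ of $\pi$, and the expected number of operations is at most $\kappa^cn^8$. In particular, accuracy $\varepsilon\in(0,1/2)$ costs at most*
$$\kappa^c\,\big(\varepsilon^{-1}\log(1/\varepsilon)\big)^8$$
*operations in expectation, whatever the loads $\rho_1,\dots,\rho_d<1$.*

**Corollary 1.** *Under the same assumptions, $\mathbb E_\pi Q_i$ can be estimated with root mean square error $\varepsilon(1+\mathbb E_\pi Q_i)$ in an expected $(\kappa/\varepsilon)^c$ operations.*

**Theorem 2.** *Assume A1)–A3), but not stability. For every $q\in\mathbb Z_+^d$ and $t\ge2$, the law $\nu_q\mathcal P_t$ can be sampled to within total variation distance $\varepsilon$ in an expected $\kappa^c(\varepsilon^{-1}\log t)^8$ operations.*

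An RBM with data $(\theta,\Sigma,R)$ is the reflected path for the input $y+\theta t+M(t)$, where $M$ is a centered Brownian motion with covariance $\Sigma$.

**Theorem 3.** *Assume $d\le\kappa$, A1), and $\kappa^{-1}I\preceq\Sigma\preceq\kappa I$. For every drift with $R^{-1}\theta<0$, the stationary law of the RBM can be sampled to within total variation distance $\varepsilon\in(0,1/2)$ in $\kappa^c\varepsilon^{-4}\log^5(1/\varepsilon)$ operations.*

## 4. Proof of Theorems 1 and 2

The proof has four parts.

1. Section 4.1 bounds the error of the routine Coarse (Lemma 2).
2. Section 4.2 proves the gradient estimate (Proposition 1).
3. Section 4.3 shows that the stationary queue at station $i$ has scale $m_i$ (Lemmas 4 and 5), and that its law is smooth at smaller scales (Lemma 6).
4. Section 4.4 adds up the errors and the costs.

### 4.1. Discretization Error Bounds

For a fresh stack, Lorden's inequality [1, Ch. V] bounds the renewal function:
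$$H_a(r):=\sum_{k\ge0}\mathbb P(T_{a,k}\le r)\le\mu_ar+\mathbb E(\mu_aS_{a,1})^2\le r+\kappa .\tag{5}$$
Given an integer $N\ge1$ and $s=Nh$ with $h\ge N$, let
$$\omega_a=\sup\{\|V_a(b)-V_a(b')\|:\ 0\le b,b'\le2s,\ |b-b'|\le h\}.$$

**Lemma 1.** *Let the first duration in the stack of $a$ be $u_a$. If it is fresh, read $u_a=0$ below.*

(a) *For $r\ge1$, $\mathbb E\|V_a\|_r^4\lesssim r^2+u_a^4$.*

(b) *$\mathbb E\,\omega_a^4\lesssim s^2/N+u_a^4$.*

(c) *If the network starts from $\nu_q$, then $\mathbb E\|U(t)\|^3\lesssim1$ for all $t$.*

*Proof.* With first duration $u_a$, the process $V_a$ differs by at most $2+2u_a$ from a fresh copy evaluated at $(b-u_a)^+$. So in (a) and (b) we may take the stack fresh.

(a) The sequence $V_a(T_{a,k})$ is a centered random walk whose increments have fourth moment $\lesssim1$. The stopping time $\tau=\min\{k:T_{a,k}>r\}$ satisfies $\mathbb E\tau=H_a(r)$ and $\mathbb E\tau^2\le2H_a(r)^2$. Also
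$$\|V_a\|_r\le\max_{k\le\tau}\|V_a(T_{a,k})\|+2\max_{k\le\tau}S_{a,k}.$$
By the Burkholder–Rosenthal inequality [9], the first term has fourth moment $\lesssim\mathbb E\tau^2\lesssim r^2$. By Wald's identity, the second has fourth moment $\lesssim\mathbb E\tau\lesssim r$.

(b) The last bound shows that the residual duration at any $jh\le2s$ has fourth moment $\lesssim s\le h^2$. Applying (a) from time $jh$, the oscillation of $V_a$ on $[jh,(j+1)h]$ has fourth moment $\lesssim h^2$. Summing over the $2N$ blocks gives $\mathbb E\,\omega_a^4\lesssim Nh^2=s^2/N$.

(c) Each duration is independent of its starting time. The expected number of services started at $a$ in a unit interval is at most $H_a(1)$. Hence
$$\mathbb EU_a(t)^3\le H_a(1)\sum_{j\ge0}\mathbb E\big((S_{a,1}-j)^+\big)^3\lesssim1.\qquad\square$$

Since $B_a(t)\le t$, part (a) gives, from any state $x=(q,u)$,
$$\big(\mathbb E_x\|M\|_r^4\big)^{1/4}\lesssim\sqrt r+\|u\|,\qquad r\ge1.\tag{6}$$

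**Lemma 2.** *Let $s\ge N^2$. The network started from $\nu_q$ can be coupled with $\hat q=\mathrm{Coarse}(q,s,N)$ so that*
$$\mathbb E\min\{1,\|Q(s)-\hat q\|/\sqrt s\}\lesssim N^{-1/4}.$$

*Proof.* Let $\tilde M$ be the piecewise linear path with value $\sum_aV_a(T_{a,k_{a,j}})$ at time $jh$. Put
$$\Delta=\max_a\sup_{r\le s}|B_a(r)-\bar B_a(r)|+\max_{a,j}|T_{a,k_{a,j}}-\bar B_a(jh)|.$$
The first term is $\lesssim\|M\|_s$ by (3) and (4). The second is at most $\kappa+\max_a\max_{k\le s}|T_{a,k}-k/\mu_a|$. By (6) and Doob's inequality, $\mathbb E\Delta^2\lesssim s\le h^2$. In particular $\mathbb P(\Delta>s)\lesssim1/s$.

Suppose $\Delta\le s$, so that every $T_{a,k_{a,j}}$ is at most $2s$. For $r\in[(j-1)h,jh]$, the number $B_a(r)$ is within $h+\Delta$ of both $T_{a,k_{a,j-1}}$ and $T_{a,k_{a,j}}$. Therefore
$$\|M-\tilde M\|_s\le\sum_a\omega_a(2+\Delta/h).$$
By Lemma 1(b) and Cauchy–Schwarz, the right side has mean $\lesssim\sqrt s\,N^{-1/4}$.

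The increments of $\tilde M$ have the same form as $\xi_j$, with $Z_{a,j}$ replaced by $\mu_a(T_{a,k_{a,j}}-T_{a,k_{a,j-1}})$. This is a sum of $K\le h+1$ i.i.d. variables with mean $1$ and variance $\sigma_a^2$. Embed the centered sum in a Brownian motion at a Skorokhod stopping time $\tau$, and let $Z_{a,j}-K$ be the value of that motion at time $\mathbb E\tau=\sigma_a^2K$. The mean square difference is
$$\mathbb E|\tau-\mathbb E\tau|\le\sqrt{\operatorname{Var}\tau}\lesssim\sqrt h.$$
Do this independently for each block, and take $W_{a,j}$ from the routing decisions in the stack.

Let $\hat M$ interpolate the partial sums of the $\xi_j$. The block differences are independent and centered, so Doob's inequality gives
$$\mathbb E\|\tilde M-\hat M\|_s\lesssim N^{1/2}h^{1/4}\le\sqrt s\,N^{-1/4}.$$
By (3), $y_N$ is the value at time $s$ of the reflection of $q+\theta r+\hat M(r)$. The lemma follows from (1) and (4), since rounding adds at most $d$. $\square$

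### 4.2. Non-stationary Error Bound

**Proposition 1.** *Assume A1)–A3). There is $G=\kappa^c$ such that, for all states $x=(q,u)$, all $q'\in\mathbb Z_+^d$ and all $t\ge1$,*
$$\|\mathcal P_t(x,\cdot)-\nu_{q'}\mathcal P_t\|_{\rm TV}\le G\,\frac{1+\|q-q'\|+\|u\|}{\sqrt t}.$$

Queue lengths are discrete, so we differentiate with respect to the clocks. Fix $t\ge1$, $\delta>0$ and a function $g(q,u)$ with $|g|\le1$ that is Lipschitz in $u$, uniformly in $q$. Put
$$\Phi=\frac1\delta\int_t^{t+\delta}g(X(r))\,dr .$$
The final bounds will not depend on $g$ or $\delta$. In the next lemma one busy node may have clock zero, meaning that its service ends at time $0$.

**Lemma 3.** *Suppose $x$ and $x'$ differ only in the clock of one busy node $b$, which equals $u_b\ge0$ and $u_b'\ge0$ respectively. Then*
$$|\mathbb E_x\Phi-\mathbb E_{x'}\Phi|\lesssim(u_b+u_b')/\sqrt t .$$

*Proof.* Condition on the routing decisions, and let each node stop after $K$ services. For large $K$ this leaves $\Phi$ unchanged. By bounded convergence it suffices to prove a bound uniform in $K$.

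For a service $e=(a,k)$ that takes place, write $A_e$ and $D_e=A_e+S_e$ for its start and end. The services in progress at time $0$ are called *initial*. Their durations are the clocks.

*Step 1: $\Phi$ is Lipschitz in the durations.* Service $(a,k)$ starts as soon as $(a,k-1)$ has ended and, if $a$ is a station, $k$ jobs have reached $a$, counting those present initially.

Change every duration by at most $\eta$, and list the services by their original end times. The services whose completion allowed $e$ to start precede $e$ in the list. Since the routing is fixed, their completion still allows $e$ to start after the change. By induction, the $j$-th end time in the list increases by at most $j\eta$.

By symmetry, the set of services that take place does not depend on the durations, and every $D_e$ is Lipschitz in them. Outside a set of times of measure $O(\eta)$, the two networks have completed the same services and their clocks differ by $O(\eta)$. Hence $\Phi$ is Lipschitz. Its Lipschitz constant plays no role below.

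*Step 2: a direction in which $\Phi$ is constant.* Every non-initial service starts at the end of another service, its *parent*. So each $D_e$ is a sum of durations along a chain. For Lebesgue-almost every vector of durations, the end times are distinct and differ from $t$, parents are unique and locally constant, and $\Phi$ is differentiable.

Let $e_0=(b,1)$. For non-initial $e$, let $I_e$ indicate that $e$ descends from $e_0$, and put $C_e=(t-A_e)^+$. With $\psi(r)=(1-r/t)^+$, define a direction $v$ by
$$v_{e_0}=\psi(u_b),\qquad v_e=I_e\big(\psi(D_e)-\psi(A_e)\big)=-\frac{I_e\min\{S_e,C_e\}}t\quad(e\text{ non-initial}),$$
and by $v_e=0$ for the other initial services.

Move the durations by $\eta v$, with $\eta$ small. The sums along chains telescope. So $D_e$ moves by $\eta\psi(D_e)$ if $e$ is $e_0$ or one of its descendants, and otherwise it does not move. End times before $t$ remain before $t$, and end times after $t$ are unchanged. Thus $X$ is unchanged on $[t,\infty)$, and
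$$\psi(u_b)\,\partial_{e_0}\Phi=\frac1t\sum_{e\text{ non-initial}}I_e\min\{S_e,C_e\}\,\partial_e\Phi .\tag{7}$$

*Step 3: integration by parts.* Changing $S_e$ affects nothing that happens up to time $A_e$. In particular it does not affect $A_e$, $C_e$ or $I_e$.

For fixed $C$, the function $x\mapsto\min\{x,C\}f_a(x)$ has an integrable derivative by A3), and hence has limits at $0$ and $\infty$. Both limits vanish because $f_a$ is integrable. Integrating by parts in $S_e$ gives
$$\mathbb E\big[I_e\min\{S_e,C_e\}\partial_e\Phi\big]=-\mathbb E[\Phi\chi_e],$$
where
$$\chi_e=I_e\Big(1_{\{S_e<C_e\}}+\min\{S_e,C_e\}\frac{f_a'(S_e)}{f_a(S_e)}\Big).$$
The same computation shows that $\chi_e$ has mean zero given all other durations. Moreover,
$$\mathbb E\chi_e^2\le2(1+\kappa)\,\mathbb P(A_e<t).$$

The $\chi_e$ are orthogonal. To see this, take $e\ne e'$. The variable $\chi_e1_{\{A_e\le A_{e'}\}}$ does not depend on $S_{e'}$, and $\chi_{e'}1_{\{A_{e'}<A_e\}}$ does not depend on $S_e$. Integrating out $S_{e'}$ on the first event and $S_e$ on the second gives $\mathbb E\chi_e\chi_{e'}=0$.

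By (5), $\sum_e\mathbb P(A_e<t)\le\sum_aH_a(t)\lesssim t$. Take expectations in (7) and use $|\Phi|\le1$. For almost every clock vector $u$,
$$\psi(u_b)\,\big|\partial_{u_b}\mathbb E_{(q,u)}\Phi\big|\le\frac1t\Big(\sum_e\mathbb E\chi_e^2\Big)^{1/2}\lesssim\frac1{\sqrt t}.$$
The map $u\mapsto\mathbb E_{(q,u)}\Phi$ is Lipschitz, and $\psi\ge1/2$ on $[0,t/2]$. This proves the lemma when $u_b,u_b'\le t/2$. Otherwise the lemma follows from $|\Phi|\le1$. $\square$

*Proof of Proposition 1.* Let $F(q)=\mathbb E_{\nu_q}\Phi$. Replacing the clocks by fresh ones, one at a time, Lemma 3 gives
$$|\mathbb E_x\Phi-F(q)|\lesssim(1+\|u\|)/\sqrt t .$$

We next compare different queue vectors. Let $\mathbf e_j$ be the $j$-th unit vector, and let $\mathbf e_0=0$. Start from $\nu_{q+\mathbf e_i}$ and set the clock of station $i$ to zero. By Lemma 3 this changes the mean of $\Phi$ by $O_\kappa(t^{-1/2})$. The job in service at $i$ now moves immediately, and the new state has law $\sum_{j=0}^dp_{ij}\nu_{q+\mathbf e_j}$. Hence the numbers $\phi_i=F(q+\mathbf e_i)-F(q)$ satisfy
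$$\phi_i=\sum_{j=1}^dp_{ij}\phi_j+O_\kappa(t^{-1/2}).$$
By A1), $|\phi_i|\lesssim t^{-1/2}$. Summing along a lattice path gives $|F(q)-F(q')|\lesssim\|q-q'\|/\sqrt t$.

Finally, let $\delta\downarrow0$, so that $\Phi\to g(X(t))$. Taking the supremum over $g$ gives the bound in total variation. $\square$

### 4.3. The Scales of the Stationary Distribution

In this subsection the network is stable. Note that $m_i\ge1$.

The first lemma refines the comparison with one-dimensional reflections used in [7], so that each station is controlled by its own spare capacity. Bounds of this type for a particular multi-scale family of loads appear in [18].

**Lemma 4.** *There is a unique stationary distribution $\pi$. It satisfies*
$$\pi(Q_i>x)\lesssim(m_i/x)^{3/2},\qquad\mathbb E_\pi Q_i\lesssim m_i,\qquad\mathbb E_\pi\|U\|^3\lesssim1,\qquad\mathbb E_\pi L(t)=\gamma t .$$

*Proof.* Start the network from $\nu_0$ and fix $i$. Put
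$$w=R^{-1}\mathbf 1,\qquad\beta=\frac{\gamma_i}{2w_i},\qquad J=\{j:\gamma_j>\beta w_j\},\qquad v=(\gamma-\beta w)^+ .$$
Then $i\in J$, the vector $v$ vanishes off $J$, and $1/m_i\lesssim\beta\le1/2$. For $j\in J$,
$$(\theta+Rv)_j=-\big(R\min\{\gamma,\beta w\}\big)_j\le-\beta(Rw)_j=-\beta .$$

The pair $(Q_J,L_J)$ solves the Skorokhod problem with matrix $R_{JJ}$ and input
$$z(t)=\theta_Jt+M_J(t)+R_{JJ^c}L_{J^c}(t).$$
Let $z^*(t)=z(t)+R_{JJ}v_Jt$. Since $R_{JJ^c}\le0$, for $r\le t$ we have
$$z_j^*(t)-z_j^*(r)\le M_j(t)-M_j(r)-\beta(t-r).$$
With $\Xi(t)=\sup_{r\le t}(-z^*(r))$, the path $v_Jt+R_{JJ}^{-1}\Xi(t)$ is feasible for $z$. Minimality gives $R_{JJ}^{-1}Q_J\le R_{JJ}^{-1}(z^*+\Xi)$. Entrywise, $I\le R_{JJ}^{-1}\le\kappa$. Therefore
$$Q_i(t)\le\kappa\sum_{j\in J}\,\sup_{r\le t}\,\big[M_j(t)-M_j(r)-\beta(t-r)\big].\tag{8}$$

Let $x\ge1$ and $r_k=2^kx/\beta$. If a supremum in (8) exceeds $x$, then for some $k\ge0$ the oscillation of $M_j$ on $[(t-r_k)^+,t]$ exceeds $2^{k-1}x$. By the Markov property, (6) and Lemma 1(c), that oscillation has third moment $\lesssim r_k^{3/2}$. So the probability is
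$$\lesssim\sum_{k\ge0}\frac{r_k^{3/2}}{(2^kx)^3}\lesssim(\beta x)^{-3/2}.$$
This bound is trivial for $x<1$. Hence $\mathbb P(Q_i(t)>x)\lesssim(m_i/x)^{3/2}$ and $\mathbb EQ_i(t)\lesssim m_i$, uniformly in $t$.

Proposition 1, applied at the state $X(r)$, now gives
$$\|\nu_0\mathcal P_{r+t}-\nu_0\mathcal P_t\|_{\rm TV}\lesssim\max_im_i/\sqrt t\qquad\text{for all }r\ge0,\ t\ge1.$$
So $\nu_0\mathcal P_t$ converges in total variation. Its limit $\pi$ is stationary and inherits the first three bounds. By Proposition 1 every initial state leads to the same limit, so $\pi$ is unique.

Under $\pi$, the mean of $L(t)$ is linear in $t$. By (1), $\mathbb EL(t)-\gamma t=-R^{-1}\mathbb EM(t)$, which is $O(\sqrt t)$ by (6). Hence $\mathbb EL(t)=\gamma t$. $\square$

**Lemma 5.** *Let $n\ge2$ and $k$ be integers with $n^7\le k\le m_i/n^3$. Then $\pi(Q_i\le k)\lesssim1/n$.*

*Proof.* Put $N=h=nk$ and $s=n^2k^2$. Let $X$ be stationary. Let $X'$ use the same stacks, but start with $3k$ additional jobs at station $i$. By Proposition 1, the law of $X'(s)$ is within $O_\kappa(k/\sqrt s)=O_\kappa(1/n)$ of $\pi$. So it suffices to bound $\mathbb P(Q_i'(s)\le k)$.

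By (4),
$$\Delta:=\max_a\sup_{r\le s}|B_a(r)-B_a'(r)|\lesssim k+\|M\|_s+\|M'\|_s,$$
and so $\mathbb E\Delta^2\lesssim s=h^2$. The two networks share the processes $V_a$. Thus Lemma 1(b) gives
$$\mathbb E\|M-M'\|_s\le\sum_a\mathbb E\,\omega_a(1+\Delta/h)\lesssim(nk)^{3/4}\le k/n .$$

By (2), $L'_j(s)-L_j(s)\le\kappa^c\|M-M'\|_s$ for every $j$. Subtract the two copies of (1), and use $Q_i\ge0$ and $L_i'\ge0$. This yields
$$Q_i'(s)\ge3k-L_i(s)-\kappa^c\|M-M'\|_s .$$
Since $\mathbb EL_i(s)=s/m_i\le k/n$, Markov's inequality gives $\mathbb P(Q_i'(s)\le k)\lesssim1/n$. $\square$

**Lemma 6.** *Let $n\ge2$ be an integer and $r\ge n^5$. Let $v\in\mathbb Z_+^d$ have entries at most $r$ and be supported on $\mathcal S=\{i:m_i\ge n^5r\}$. Under $\pi$, the laws of $Q+v$ and $Q$ are within total variation distance $O_\kappa(1/n)$.*

*Proof.* Put $t=n^2r^2$, and let $X$ be stationary. We first bound the fluctuations of $Q$ on $[0,t]$.

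Write $D(b)=L(b)-\gamma b$ and $\Xi=2\|M\|_t\,R^{-1}\mathbf 1$. Restart the Skorokhod problem at time $b_1$. Since $\theta+R\gamma=0$, the path $b\mapsto\gamma(b-b_1)+\Xi$ is feasible up to time $t$. Hence
$$D(b_2)-D(b_1)\le\Xi\qquad\text{for }0\le b_1\le b_2\le t.$$
It follows that $D(t)-\Xi\le D(b)\le\Xi$, and so $\sup_{b\le t}|D(b)|\le2\Xi-D(t)$. Now $\mathbb ED(t)=0$ and $Q(b)-Q(0)=M(b)+RD(b)$. Therefore
$$\mathbb E\|Q(\cdot)-Q(0)\|_t\lesssim\sqrt t=nr .$$

Let $k=\lfloor n^2r\rfloor$. If station $i\in\mathcal S$ is empty at some time in $[0,t]$, then either $Q_i(0)\le k$ or $\|Q(\cdot)-Q(0)\|_t>k$. By Lemma 5 and the last display, each event has probability $\lesssim1/n$.

Let $X'$ use the same stacks and start with $v$ additional jobs. If no station in $\mathcal S$ is ever empty during $[0,t]$, the two networks perform the same services at the same times, and $Q'(t)=Q(t)+v$. On the other hand, Proposition 1 shows that the law of $X'(t)$ is within $O_\kappa(r/\sqrt t)=O_\kappa(1/n)$ of $\pi$. The lemma follows. $\square$

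### 4.4. Complexity Analysis

*Proof of Theorem 1.* The successive values of $s$ in Algorithm 1 are deterministic, and each iteration at least halves $s$. A skip lands on one of $d+1$ possible values. A refinement occurs only if $n^8<s<n^{10}$, or if
$$n^{-10}m_i^2<s\le2n^2m_i^2\quad\text{for some }i.$$
Hence there are $O(d\log n)$ iterations, whatever the values of the $m_i$. Each costs $O_\kappa(n^4)$ operations. In Step 3 we have $n^8/2<s\le n^8$, so by (5) its expected cost is $O_\kappa(n^8)$.

To bound the error, define for the random vector $q$
$$\mathcal W_s(q)=\inf\,\mathbb E\min\{1,\,G\|q-Q\|/\sqrt s\}.$$
The infimum is over couplings of $q$ with a stationary queue vector $Q$. By Proposition 1, stationarity and $\mathbb E_\pi\|U\|\lesssim1$,
$$\|\mathbb E[\nu_q\mathcal P_s]-\pi\|_{\rm TV}\le\mathcal W_s(q)+O_\kappa(s^{-1/2}).\tag{9}$$
Initially $\mathcal W_s(0)\lesssim1/n$, by Lemma 4. We claim that each iteration increases $\mathcal W_s(q)$ by at most $O_\kappa(1/n)$.

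Consider a refinement, with output $\hat q$. Run the true network from $\nu_q$ for time $s$. By (9), its final state can be made equal to a stationary state except with probability $\mathcal W_s(q)+O_\kappa(1/n)$. Since $s>n^8$, Lemma 2 couples this final state to $\hat q$, with $N=n^4$. Gluing the two couplings gives
$$\mathcal W_{s/2}(\hat q)\le\mathcal W_s(q)+O_\kappa(1/n).$$

Consider a skip, with output $\hat q$, and let $\xi$ be the added uniform vector. Shifting $\xi$ by an integer vector $z$ changes its law by at most $\min\{1,\|z\|/\sqrt s\}$ in total variation. So the laws of $q_{\mathcal S}+\xi$ and $Q_{\mathcal S}+\xi$ are within $\mathcal W_s(q)$.

By Lemma 6 with $r=\sqrt s$, the law of $Q_{\mathcal S}+\xi$ is within $O_\kappa(1/n)$ of that of $Q_{\mathcal S}$. We can therefore couple $\hat q$ with a stationary vector $Q$ so that $\hat q_{\mathcal S}=Q_{\mathcal S}$ except with probability $\mathcal W_s(q)+O_\kappa(1/n)$. The other coordinates of $\hat q$ are zero. By Lemma 4 they contribute at most
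$$G\sum_{i\notin\mathcal S}\mathbb E_\pi Q_i/\sqrt{s'}\lesssim1/n .$$
Thus $\mathcal W_{s'}(\hat q)\le\mathcal W_s(q)+O_\kappa(1/n)$, which proves the claim.

At the end of Step 2 we have $\mathcal W_s(q)\lesssim(\log n)/n$. Then (9) bounds the error of the output. For the last assertion, take $n=\lceil\kappa^c\varepsilon^{-1}\log(1/\varepsilon)\rceil$ with $c$ large. $\square$

*Proof of Corollary 1.* Take $n=\lceil\kappa^c\rceil$, large enough that the bound in Lemma 5 is at most $1/2$. If $m_i\ge n^{10}$, that lemma gives $\mathbb E_\pi Q_i\ge\frac12\lfloor m_i/n^3\rfloor$. Otherwise $m_i\lesssim1$. In both cases $m_i\lesssim1+\mathbb E_\pi Q_i$.

For $\eta\in(0,1/2)$, draw $\lceil\eta^{-6}\rceil$ independent samples with total variation error $\eta^3$, and average the values of $\min\{Q_i,m_i/\eta^2\}$. By the tail bound in Lemma 4, truncation causes a bias $\lesssim m_i\eta$. The sampling bias and the standard deviation are each at most $m_i\eta$. Take $\eta=\varepsilon/\kappa^c$ with $c$ large. $\square$

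*Proof of Theorem 2.* Start with $s=t$. While $s>2N^2$, halve $s$ and then replace $q$ by $\mathrm{Coarse}(q,s,N)$. Finish by simulating from $\nu_q$, event by event, for time $s$.

Consider one iteration, with input $q$ and output $\hat q$. In the coupling of Lemma 2, Proposition 1 and Lemma 1(c) give
$$\|\nu_q\mathcal P_{2s}-\mathbb E[\nu_{\hat q}\mathcal P_s]\|_{\rm TV}\le\mathbb E\min\Big\{1,\,G\,\frac{1+\|Q(s)-\hat q\|+\|U(s)\|}{\sqrt s}\Big\}\lesssim N^{-1/4},$$
uniformly in $q$. There are at most $\log_2t$ iterations. So the total error is $\lesssim N^{-1/4}\log t$, and the expected cost is $\lesssim N\log t+N^2$. Take $N=\lceil(\kappa^c\varepsilon^{-1}\log t)^4\rceil$. $\square$

## 5. Proof of Theorem 3

The gradient estimate for RBM follows from the standard method of coupling by a change of drift.

**Lemma 7.** *Under the assumptions of Theorem 3, for all $t>0$,*
$$\|\mathcal P_t(y,\cdot)-\mathcal P_t(y',\cdot)\|_{\rm TV}\le\sqrt{\kappa/t}\,\|y-y'\| .$$

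*Proof.* Let $Y$ start at $y$. Let $Y'$ start at $y'$, with the same Brownian motion and the additional drift $-\Delta(r)/(t-r)$, where $\Delta=Y'-Y$. By (4) and Picard iteration, $Y'$ is well defined and adapted on $[0,t)$.

The process $\Delta$ is continuous and has finite variation. Put $l=L'-L$. Where $\Delta_i\ne0$, let $\varsigma_i$ be the sign of $\Delta_i$. There $\varsigma_i\,dl_i=-|dl_i|$, since only the lower of the two coordinates can be at zero. Where $\Delta_i=0$, choose $\varsigma_i=\pm1$ so that the same identity holds. The measure $d\Delta_i$ does not charge $\{\Delta_i=0\}$, so $d|\Delta_i|=\varsigma_i\,d\Delta_i$. Hence
$$d\|\Delta\|\le-\sum_i|dl_i|+\sum_{i,j}p_{ji}|dl_j|-\frac{\|\Delta\|}{t-r}\,dr\le-\frac{\|\Delta\|}{t-r}\,dr .$$
It follows that $\|\Delta(r)\|\le(1-r/t)\|y-y'\|$. So $Y'(t)=Y(t)$, and the additional drift has norm at most $\|y-y'\|/t$.

By Girsanov's theorem, the law of the input driving $Y'$ has relative entropy at most $\kappa\|y-y'\|^2/(2t)$ with respect to its law without the additional drift. Pinsker's inequality finishes the proof. $\square$

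*Proof of Theorem 3.* Put $m_i=1/\gamma_i$ with $\gamma=-R^{-1}\theta$, and modify Algorithm 1 as follows.

- In Coarse, take i.i.d. $\xi_j\sim N(0,h\Sigma)$ and omit the rounding.
- Delete the term $n^8$ from the definitions of $s$ and $s'$, and delete the condition $s\ge n^{10}$.
- In a skip, use uniform variables on $[0,\sqrt s]$.
- Repeat Step 2 until $\mathcal S=\{1,\dots,d\}$. Then add the uniform variables once more and return the result.

The estimates of Section 4 now hold at every scale, as we check in turn.

For Lemma 2, the Brownian path and its linear interpolation differ by $\lesssim(Nh^2)^{1/4}=\sqrt s\,N^{-1/4}$ in mean supremum norm, for all $s>0$. The bound then follows from (3) and (4).

Inequality (8) is pathwise, and each supremum in it has mean at most $\Sigma_{jj}/(2\beta)$. Together with Lemma 7, this gives a unique stationary law with $\mathbb E_\pi Y_i\lesssim m_i$ and $\mathbb E_\pi L(t)=\gamma t$, as in Lemma 4.

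In the proof of Lemma 5 we now have $M=M'$, so its conclusion holds for all real $0<k\le m_i/n^3$. Since $\mathbb E\|M\|_t\lesssim\sqrt t$ for all $t>0$, the proof of Lemma 6 applies to all $r>0$ and all real $v\ge0$ with the stated size and support, taking $k=n^2r$.

The proof of Theorem 1 therefore gives $O(d\log n)$ iterations, each increasing $\mathcal W_s$ by $O_\kappa(1/n)$. In the final step $\mathcal S$ contains every coordinate. The argument for a skip then bounds the total variation error of the output by $O_\kappa((\log n)/n)$. The cost is $O_\kappa(n^4\log n)$, and we choose $n$ as before. $\square$

## 6. Conclusion

Under A1)–A3), the number of operations needed to sample the steady state of a generalized Jackson network is polynomial in its size and independent of its relaxation time.

The result concerns complexity rather than practical speed. The exponent $c$ can be read off from the proofs, but it is large, and we have run no numerical experiments. For a uniformly stable RBM and a Lipschitz function, the estimator of [8] has a much better dependence on $d$ and $\varepsilon$, and it allows a singular covariance.

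We leave three questions open. Can a cost nearly linear in $d$ be combined with independence of the load? Can the polynomial dependence on the rate ratios and the number of visits be removed? Does the theorem hold for deterministic service times, where the integration by parts of Lemma 3 is unavailable?

## Appendix A. Routine to Compute $\Lambda(z)$

The following method is classical [11, 14]. Start with $J=\emptyset$ and $l=0$. While $z+Rl$ has negative coordinates, add them to $J$ and set $l_J=-R_{JJ}^{-1}z_J$, keeping $l=0$ off $J$.

Since $R_{JJ}^{-1}\ge0$, the iterates increase. Any $l'\ge0$ with $z+Rl'\ge0$ satisfies $R_{JJ}l'_J\ge-z_J$, so it dominates every iterate. The set $J$ grows at each round. The method therefore stops after at most $d$ rounds, at $l=\Lambda(z)$.
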